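\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Mer}{\operatorname{Mer}}
\newcommand{\propS}{(\mathcal S)}

\title[Uniform majorants \& Liouvillian functions]{Uniform majorants for meromorphic solutions of algebraic differential equations and Liouvillian functions}
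\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
It is a long-standing question whether solutions of an algebraic differential equation that are meromorphic in the plane can grow arbitrarily fast. We prove, in every order, that they cannot, unless some local solution has a natural boundary. As an application, a single function eventually dominates the Nevanlinna characteristic of every meromorphic function that is Liouvillian or, more generally, that is built from linear equations, first-order algebraic equations, theta functions and Painlev\'e transcendents. We also bound the meromorphic solutions of linear and first-order equations in terms of the growth of the coefficients alone, when these coefficients are differentially algebraic. For arbitrary coefficients this is known to be impossible.
\end{abstract}

\maketitle
\tableofcontents

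\section{Introduction}

An analytic function is differentially algebraic if it satisfies an equation
\begin{equation}\label{intro:eq}
P\bigl(z,y,y',\dots,y^{(n)}\bigr)=0,
\end{equation}
where $P$ is a non-zero polynomial with complex coefficients. Borel \cite{Bor} expected \eqref{intro:eq} to limit the growth of its solutions. On the real line this is false \cite{BBV}, and there is even a single equation whose real-analytic solutions approximate every continuous function uniformly on $\mathbb R$ \cite{BP}. For solutions $f$ that are meromorphic in $\C$, growth is measured by the Nevanlinna characteristic $T(r,f)$, and the question is open. Bank \cite{Ban75} for $n=2$, and Hayman \cite{Hay96} in general, conjectured that
\begin{equation}\label{intro:hayman}
T(r,f)<a\exp_{n-1}(br^{c})
\end{equation}
for some constants $a,b,c>0$, where $\exp_{n-1}$ is the $(n-1)$-fold iterated exponential; see \cite{CNW}. Behind \eqref{intro:hayman} lies the question of whether there is any bound at all, which we call the \emph{majorant problem}: is there a function $\Phi$ such that every meromorphic solution $f$ of \eqref{intro:eq} satisfies
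\begin{equation}\label{intro:maj}
T(r,f)\leq\Phi(r)\quad\text{for all sufficiently large }r\,?
\end{equation}

Our main result (Theorem~\ref{theo:main}) solves the majorant problem for all equations whose solutions have no natural boundary, whatever their order and shape. More precisely, if no $\Phi$ satisfies \eqref{intro:maj}, then \eqref{intro:eq} has a solution that is meromorphic on a simply connected domain $\Omega\neq\C$, that cannot be continued out of $\Omega$, and that is locally a limit of solutions meromorphic in the whole plane. Thus branch points and isolated essential singularities, fixed or movable, cannot by themselves produce arbitrarily fast growth. The criterion holds for any $\sigma$-compact family of differentially algebraic germs, so that it can be used without writing down an equation.

We apply it to the functions obtained by repeatedly solving linear equations of any order and algebraic equations of the first order, and by substituting into theta functions and Painlev\'e transcendents. Those that are meromorphic in $\C$ all satisfy \eqref{intro:maj} with one and the same $\Phi$ (Theorem~\ref{theo:tower}). The intermediate functions may be multivalued. This covers the Liouvillian functions and the classical functions of Umemura \cite{Ume}. To our knowledge, no majorant was known even for Liouvillian meromorphic functions.

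We do not prove the conjecture \eqref{intro:hayman}. Our majorants are not explicit, and the majorant problem remains open for equations that do have solutions with natural boundaries. For differential systems with an entire right-hand side, to which our argument also applies, this remaining case really does produce arbitrarily fast growth (Proposition~\ref{prop:sharp}). Excluding it for \eqref{intro:eq} will therefore require some further use of the fact that $P$ is a polynomial. We now compare our results with earlier work, one class of equations at a time.

For first-order equations, Gol'dberg \cite{Gol} proved that all meromorphic solutions have finite order. The same is classical for linear equations with polynomial coefficients. These results cannot simply be iterated, because the next equation has transcendental meromorphic coefficients, and the growth of such coefficients does not bound that of the solutions \cite{Ban76,BL}. Already for $y'=gy$, the residues of $g$ may be arbitrarily large integers while $T(r,g)$ stays small (Example~\ref{ex:BL}). The known estimates \cite{BL,CHay} accordingly need information on the solution itself, such as a bound on its poles or a positive deficiency at infinity. We show that no such information is needed when the coefficients are differentially algebraic (Corollary~\ref{coro:coeff}).

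For second-order equations, \eqref{intro:hayman} was proved by Steinmetz \cite{Ste} when $P$ is homogeneous in $y,y',y''$. It has also been verified for several special families by finding all their meromorphic solutions; see for instance \cite{CHal,CNW}.

In higher order, there are growth estimates under assumptions on the degrees and weights of the monomials of $P$ \cite{Hay96,Ber,MRV}, and there are classification results for the Briot--Bouquet equations $P(y,y^{(n)})=0$ \cite{ELN,ENZ,Mar}. Our criterion makes no assumption on the monomials of $P$.

Here is the plan. Section~\ref{sec:growth} collects what we need about growth and analytic continuation. In Section~\ref{sec:criterion} we prove the criterion and discuss its hypotheses. In Section~\ref{sec:S} we follow Khovanskii \cite{Kho} in considering germs with countably many singularities, and we build large $\sigma$-compact families of them. Section~\ref{sec:appli} contains the applications.

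\section{Growth and analytic continuation}\label{sec:growth}

Our reference for Nevanlinna theory is \cite[Chapter~1]{Hay64}. We write $D(a,r)$ for the open disc of centre $a$ and radius $r$.

\medskip
{\it Unless a domain is specified, meromorphic functions are meromorphic on $\C$. All paths are piecewise $C^1$.}
\medskip

For a meromorphic function $f$, put
\[
A(r,f)=\frac1\pi\iint_{D(0,r)}\frac{|f'|^2}{(1+|f|^2)^2}\,dx\,dy,
\qquad T_0(r,f)=\int_0^rA(s,f)\,\frac{ds}{s}.
\]
Then $A(r,f)\leq T_0(er,f)$. By the Ahlfors--Shimizu theorem, $T(r,f)-T_0(r,f)$ is a bounded function of $r$, and
\begin{equation}\label{eq:AS}
T(r,f)\leq T_0(r,f)+\log\sqrt{1+|f(0)|^2}\qquad\text{if }f(0)\neq\infty.
\end{equation}
For entire $f$ we also have
\begin{equation}\label{eq:MT}
\log\max_{|z|\leq r}|f(z)|\leq3\,T(2r,f).
\end{equation}
For a vector $Y=(y_1,\dots,y_n)$ of meromorphic functions, we set $T(r,Y)=\sum_\nu T(r,y_\nu)$.

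\begin{defi}
A set $\cF$ of meromorphic functions, or of vectors of meromorphic functions, is \emph{majorized} if there is a non-decreasing function $\Phi:[1,\infty)\to[0,\infty)$ such that each $f\in\cF$ satisfies $T(r,f)\leq\Phi(r)$ for all $r\geq r_0(f)$. We call $\Phi$ a \emph{majorant} of $\cF$.
\end{defi}

\begin{lem}\label{lem:ideal}
A countable union of majorized sets is majorized. If $\cF$ is majorized and $a\in\C$, then the set of translates $f_a(z)=f(z+a)$, $f\in\cF$, is majorized.
\end{lem}

\begin{proof}
If $\Phi_j$ is a majorant of $\cF_j$ for $j\geq1$, then $\sum_{j\leq r}\Phi_j(r)$ is a majorant of the union. For the translates, we have
\[
A(r,f_a)\leq A(r+|a|,f)\leq\Phi\bigl(e(r+|a|)\bigr)+O(1)
\]
and $T(r,f_a)\leq A(r,f_a)\log r+O(1)$, with constants depending on $f$. Hence $r\,\Phi(e(r+|a|))+r$ is a majorant.
\end{proof}

Let $\cO$ be the set of all holomorphic germs at all points of $\C$. We identify the germ $\sum c_k(z-a)^k$ with the point $(a,c_0,c_1,\dots)$ of $\C\times\C^{\N}$, and give $\cO$ the topology induced by the product topology. Then $\cO$ is metrizable, and it is the union of the compact sets
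\[
\cO_M=\bigl\{|a|\leq M,\ |c_k|\leq M^{k+1}\text{ for all }k\bigr\},\qquad M=1,2,\dots
\]
A germ at $a$ that lies in $\cO_M$ is holomorphic on $D(a,1/M)$. If a sequence in $\cO_M$ tends to this germ, then it converges locally uniformly on that disc. Recall that a set is \emph{$\sigma$-compact} if it is a countable union of compact sets. Among metrizable spaces, this property is inherited by finite products, locally closed subsets and continuous images.

For $\cC\subset\cO$, we denote by $\Mer(\cC)$ the set of meromorphic functions that have at least one germ in $\cC$.

We use the term ``natural boundary'' in the following strong sense.

\begin{defi}\label{defi:NB}
A holomorphic germ $g$ at $a$, possibly vector-valued, \emph{has a natural boundary} if there is a simply connected domain $\Omega\neq\C$ containing $a$ such that:
\begin{itemize}
\item $g$ extends meromorphically to $\Omega$; and
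\item $g$ cannot be continued meromorphically along any path from $a$ that leaves $\Omega$.
\end{itemize}
\end{defi}

Finally, by a \emph{polygon} we mean the interior $V$ of a finite union of closed squares of a square grid. It need not be connected. We orient $\partial V$ in the usual way, so that the residue theorem holds on $V$.

\begin{lem}\label{lem:polygon}
Let $F\subset\C$ be closed, and let $z\in F$ lie in a bounded connected component of $F$. Then there is a polygon $V$ with $z\in V$ and $\partial V\cap F=\varnothing$.
\end{lem}

\begin{proof}
By the theorem of \v{S}ura-Bura \cite[Chapter~13]{Rem}, a compact component of a locally compact Hausdorff space is contained in a compact open subset. So $z$ lies in a compact set $F_0\subset F$ that is open in $F$. The distance from $F_0$ to the closed set $F\setminus F_0$ is positive. Choose a grid whose squares have diameter less than this distance, and let $V$ be the interior of the union of the closed squares that meet $F_0$.
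\end{proof}

\begin{lem}\label{lem:hankel}
Let $y$ be a meromorphic function with no pole on the boundary of a polygon $V$, and let
\[
m_j=\frac1{2\pi\mathrm i}\int_{\partial V}z^jy(z)\,dz\qquad(j\geq0).
\]
Then the rank of the infinite matrix $(m_{i+j})_{i,j\geq0}$ is the number of poles of $y$ in $V$, counted with multiplicity.
\end{lem}

\begin{proof}
Let $\rho$ be the sum of the principal parts of $y$ at its poles in $V$. Its expansion at infinity is $\sum m_jz^{-j-1}$. By Kronecker's theorem \cite[Chapter~XV, \S10]{Gan}, the rank of the Hankel matrix of this expansion is the number of poles of $\rho$.
\end{proof}

\section{Families of meromorphic solutions}\label{sec:criterion}

\subsection{General facts}

{\it In this subsection, $S$ is a non-zero polynomial on $\C^n$, $X$ is the open set $\{S\neq0\}$, and $v:X\to\C^n$ is holomorphic.}
\medskip

For $t\in X$, let $Y_t$ be the germ at $0$ of the solution of
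\begin{equation}\label{eq:system}
Y'=v(Y),\qquad Y(0)=t.
\end{equation}
If $Y_t$ extends meromorphically to $\C$, we say that $Y_t$ is meromorphic, and we use the same symbol for the extension.

A path $\gamma$ from $0$ is \emph{regular for $t$} if $Y_t$ can be continued holomorphically along $\gamma$ with values in $X$. We then write $Y_t^\gamma$ for the germ obtained at the end point. Holomorphic dependence on initial conditions gives the following.

\begin{itemize}
\item[$(*)$] If $\gamma$ is regular for $t$, there are a neighbourhood $B$ of $t$ and a disc $U$ centred at the end point of $\gamma$ such that $\gamma$ is regular for all $s\in B$, and $(z,s)\mapsto Y_s^\gamma(z)$ is a holomorphic map $U\times B\to X$.
\end{itemize}

The next lemma says that single-valuedness passes to the limit, as in Painlev\'e's method of the small parameter.

\begin{lem}\label{lem:limit}
Let $t_k\to t$ in $X$, and assume that each $Y_{t_k}$ is meromorphic. Let $W$ be the set of end points of paths that are regular for $t$. Let $\Omega\supset W$ be the set of end points of paths along which $Y_t$ can be continued meromorphically. Then $W$ and $\Omega$ are domains, and:
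\begin{enumerate}
\item $Y_t$ extends to a single-valued meromorphic vector $Y$ on $\Omega$;
\item $\Omega\setminus W$ has no accumulation point in $\Omega$;
\item $Y$ is holomorphic on $W$, and $Y_{t_k}\to Y$ locally uniformly on $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Both sets are open and connected by construction. Let $\gamma$ be regular for $t$, with end point $z$. For large $k$, the germ $Y_{t_k}^\gamma$ is the germ at $z$ of the meromorphic vector $Y_{t_k}$. By $(*)$, we have $Y_{t_k}\to Y_t^\gamma$ uniformly near $z$. Thus $Y_t^\gamma$ depends only on $z$. This defines $Y$ on $W$ and proves (3).

Now consider any meromorphic continuation of $Y_t$, given by a finite chain of discs, and let $Z$ be the resulting vector on the last disc $U$. By the identity theorem, the composite of $S$ with the continuation is a non-zero meromorphic function on each disc. Hence, on each disc, the continuation is holomorphic with values in $X$ outside a closed discrete set. A path that runs through the chain and avoids these sets is regular for $t$. Therefore all points of $U$ outside a closed discrete subset belong to $W$, and $Z=Y$ at these points. This proves (1) and (2).
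\end{proof}

In general the poles of the $Y_{t_k}$ may pile up in a bounded set. For example, $(1+\frac1{kz})^k$ solves $z(z+\varepsilon)y'+y=0$ with $\varepsilon=1/k$, and tends to $e^{1/z}$. The following proposition rests on the fact that this can be avoided by choosing the sequence on a suitable submanifold. Its first step is in the spirit of the dichotomies for $\sigma$-bounded sets in \cite{Kec}. The use of Hankel determinants in its second step is familiar from E.~E.~Levi's extension theorem for meromorphic functions \cite{Siu}.

\begin{prop}\label{prop:core}
Let $E\subset X$ be such that $Y_s$ is meromorphic for every $s\in E$. If $\{Y_s\mid s\in E\}$ is not majorized, then there is a point $t\in X$ in the closure of $E$ such that $Y_t$ has a natural boundary.
\end{prop}

\begin{proof}
Call a subset $Z\subset X$ \emph{small} if $\{Y_s\mid s\in E\cap Z\}$ is majorized. By Lemma~\ref{lem:ideal}, a countable union of small sets is small. By assumption, $X$ is not small.

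\smallskip
\emph{Step 1: choice of $t$.} Among the locally closed complex submanifolds of $X$ that are not small, choose one, $\Lambda$, of minimal dimension. A proper analytic subset of a connected open subset of $\Lambda$ is a countable union of submanifolds of lower dimension. Hence every such subset is small.

Let $K$ be the set of points of $\Lambda$ that have no small neighbourhood in $\Lambda$. Since $\Lambda$ has a countable basis, $\Lambda\setminus K$ is small, and so $K$ is not small. As $K$ is closed in $\Lambda$, it is $\sigma$-compact. Therefore it contains a compact set $L$ that is not small. In particular, there is $R\geq1$ with $\sup_{s\in E\cap L}T(R,Y_s)=\infty$. Choose $t_k\in E\cap L$ such that
\begin{equation}\label{eq:blowup}
T(R,Y_{t_k})\to\infty\qquad\text{and}\qquad t_k\to t\in L.
\end{equation}
Let $W$, $\Omega$ and $Y$ be as in Lemma~\ref{lem:limit}. It remains to show that $\Omega\neq\C$ and that $\Omega$ is simply connected.

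\smallskip
\emph{Step 2: if $V$ is a polygon with $\partial V\subset W$, then there is $N$ such that, for all large $k$, each coordinate of $Y_{t_k}$ has at most $N$ poles in $V$, counted with multiplicity.}

By $(*)$ and compactness, there are paths $\gamma_1,\dots,\gamma_p$ that are regular for $t$, discs $U_1,\dots,U_p$ covering $\partial V$, and a connected open neighbourhood $B$ of $t$ in $\Lambda$, such that $Y_s^{\gamma_\ell}(z)$ is holomorphic on $U_\ell\times B$ for each $\ell$. Cut $\partial V$ into finitely many oriented segments $I$, each contained in some disc $U_{\ell(I)}$. For $s\in B$ and $j\geq0$, put
\[
m_j(s)=\frac1{2\pi\mathrm i}\sum_I\int_Iz^j\,Y_s^{\gamma_{\ell(I)}}(z)\,dz\in\C^n.
\]
The coordinates $m_{j,1},\dots,m_{j,n}$ are holomorphic functions on $B$. Let $B_N$ be the set of $s\in B$ for which each of the $n$ matrices $(m_{i+j,\nu}(s))_{i,j\geq0}$ has rank at most $N$. It is defined by the vanishing of minors, so it is an analytic subset of $B$.

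If $s\in E\cap B$, then $Y_s^{\gamma_\ell}$ is the restriction of the meromorphic vector $Y_s$ to $U_\ell$. By Lemma~\ref{lem:hankel}, such an $s$ belongs to $B_N$ if and only if each coordinate of $Y_s$ has at most $N$ poles in $V$. Hence $E\cap B\subset\bigcup_NB_N$. Since $t\in K$, the set $B$ is not small, so some $B_N$ is not small. By Step~1, this forces $B_N=B$. The claim follows, because $t_k\in E\cap B$ for large $k$.

\smallskip
\emph{Step 3: every such polygon $V$ is contained in $\Omega$.}

Fix a coordinate, and denote by $y_k$ and $y$ this coordinate of $Y_{t_k}$ and of $Y$. For large $k$, write
\begin{equation}\label{eq:quotient}
y_k=h_k/p_k,
\end{equation}
where $p_k$ is the monic polynomial, of degree at most $N$, whose zeros are the poles of $y_k$ in $V$. The $p_k$ are uniformly bounded on $\overline V$. The $y_k$ are uniformly bounded on $\partial V$, by Lemma~\ref{lem:limit}(3). By the maximum principle, the holomorphic functions $h_k$ are uniformly bounded on $\overline V$.

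Along a subsequence, $p_k$ tends to a monic polynomial $p$, and $h_k$ tends locally uniformly on $V$ to a holomorphic function $h$. Then $y=h/p$ on $V\cap W$. Doing this for each coordinate, we extend $Y$ meromorphically to $W\cup V$. This open set is connected, since each component of $V$ has its boundary in $W$. Hence $V\subset\Omega$.

\smallskip
\emph{Step 4: $\Omega\neq\C$.}

Suppose that $\Omega=\C$. Then $\C\setminus W$ is countable, so there is an open square $V$ containing $\overline{D(0,R)}$ with $\partial V\subset W$. Consider \eqref{eq:quotient} for this $V$. Since $0\in W$, there is $\rho\in(0,1)$ such that $y_k$ has no pole in $D(0,\rho)$ for large $k$. Thus $|p_k(0)|\geq\rho^N$. By Jensen's formula,
\[
T(R,y_k)\leq T(R,h_k)+T(R,1/p_k)=T(R,h_k)+T(R,p_k)-\log|p_k(0)|.
\]
The right-hand side is bounded as $k\to\infty$. This holds for every coordinate, contrary to \eqref{eq:blowup}.

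\smallskip
\emph{Step 5: $\Omega$ is simply connected.}

Let $z\in\C\setminus\Omega$, and let $\Gamma$ be the component of $z$ in $\C\setminus W$. By Lemma~\ref{lem:polygon} and Step~3, $\Gamma$ is unbounded. The points of $\Omega\setminus W$ are isolated in $\C\setminus W$, so none of them belongs to $\Gamma$. Hence $\Gamma\subset\C\setminus\Omega$. Every component of $\C\setminus\Omega$ is therefore unbounded, which means that $\Omega$ is simply connected.
\end{proof}

\subsection{The growth criterion}

We can now state the main result.

\begin{theo}\label{theo:main}
Let $\cC\subset\cO$ be a $\sigma$-compact set. Suppose that:
\begin{enumerate}
\item every germ in $\cC$ is differentially algebraic; and
\item no germ in $\cC$ has a natural boundary.
\end{enumerate}
Then $\Mer(\cC)$ is majorized.

More precisely, if (1) holds and $\Mer(\cC)$ is not majorized, then $\cC$ contains a germ that has a natural boundary and that is, near its base point, a uniform limit of elements of $\Mer(\cC)$.
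\end{theo}

The germs that satisfy a given equation \eqref{intro:eq} form a closed subset of $\cO$, hence a $\sigma$-compact one. So we obtain the following.

\begin{coro}\label{coro:equation}
Consider an algebraic differential equation \eqref{intro:eq} of any order. Either its meromorphic solutions have a common majorant, or it has a local solution with a natural boundary that is a limit of meromorphic solutions.
\end{coro}

\begin{remark}
Hypothesis (1) cannot be omitted. Consider the series $f=\sum_{k\geq2}(z/k)^{n_k}$, where $n_k\in\{k,k+1,\dots\}\cup\{\infty\}$ and the terms with $n_k=\infty$ are left out. They are all entire. Their germs at $0$ depend continuously on $(n_k)$, so they form a compact set. But $f(k+1)\geq(1+1/k)^{n_k}$ whenever $n_k$ is finite, so by \eqref{eq:MT} these functions have no common majorant.
\end{remark}

\begin{remark}
Hypothesis (2) is not a consequence of (1), as modular forms show. However, the last assertion of the theorem requires a natural boundary that disappears completely under arbitrarily small changes of the initial conditions. We know of no algebraic differential equation with this behaviour, but we cannot rule it out.
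\end{remark}

The following classical lemma reduces the proof to countably many equations.

\begin{lem}\label{lem:rational}
Let $f$ be a differentially algebraic meromorphic function. Then there are $n\geq0$ and $P\in\Q[y_0,\dots,y_n]$ such that $P(f,\dots,f^{(n)})=0$ and $S(f,\dots,f^{(n)})\neq0$, where $S=\partial P/\partial y_n$.
\end{lem}

\begin{proof}
Let $k$ be the field generated over $\Q$ by the coefficients of an equation \eqref{intro:eq} for $f$. The field $k(z,f,f',\dots)$ has finite transcendence degree over $k(z)$, hence over $\Q$. So the derivatives of $f$ are algebraically dependent over $\Q$. Choose a relation $P$ with $n$ minimal, and then of minimal degree in $y_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Assume that (1) holds and that $\Mer(\cC)$ is not majorized. Write $\cC$ as a countable union of compact sets $\cC_j$, with $\cC_j\subset\cO_{M_j}$. To each $f\in\Mer(\cC)$ we attach:
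\begin{itemize}
\item an index $j$ such that the germ of $f$ at some point $a$ lies in $\cC_j$;
\item a polynomial $P$ as in Lemma~\ref{lem:rational};
\item a point $b\in\Q(\mathrm i)$ with $|b-a|\leq1/(2M_j)$ at which $S(f,\dots,f^{(n)})$ does not vanish.
\end{itemize}
There are countably many triples $(j,P,b)$. By Lemma~\ref{lem:ideal}, one of them is attached to a set $\cF$ of functions that is not majorized. Fix this triple.

Let $X=\{S\neq0\}\subset\C^{n+1}$, and define on $X$
\[
v(y_0,\dots,y_n)=\Bigl(y_1,\dots,y_n,\ -\frac1S\sum_{i<n}\frac{\partial P}{\partial y_i}\,y_{i+1}\Bigr).
\]
For $f\in\cF$, put $t(f)=(f(b),\dots,f^{(n)}(b))\in X$. Differentiating the relation $P(f,\dots,f^{(n)})=0$ shows that
\[
Y_{t(f)}(z)=\bigl(f(z+b),\dots,f^{(n)}(z+b)\bigr).
\]
These vectors are meromorphic, and by Lemma~\ref{lem:ideal} they do not form a majorized set. Proposition~\ref{prop:core} gives $f_k\in\cF$ such that $t(f_k)\to t\in X$, where $Y_t$ has a natural boundary.

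After passing to a subsequence, the chosen germs of the $f_k$ converge in $\cC_j$ to a germ $g$ at a point $a$ with $|a-b|\leq1/(2M_j)$. Then $f_k\to g$ locally uniformly on the disc $D(a,1/M_j)$, which contains $b$. By $(*)$, we have $Y_t(z)=(g(z+b),\dots,g^{(n)}(z+b))$ near $0$. This vector can be continued meromorphically along exactly the same paths as its first coordinate. Hence the germ of $g$ at $b$ has a natural boundary. As $g$ is holomorphic on a disc containing $a$ and $b$, so does its germ at $a$, which lies in $\cC$.
\end{proof}

\subsection{Systems with an entire right-hand side}

Proposition~\ref{prop:core} does not require $v$ to be rational. In that generality, natural boundaries are a true obstruction to the existence of a majorant. The example below uses a standard type of Hartogs domain.

\begin{prop}\label{prop:sharp}
There are an integer $n$ and a holomorphic map $v:\C^n\to\C^n$ such that the set of entire solutions of $Y'=v(Y)$ is not majorized.
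\end{prop}

\begin{proof}
Let $(w_k)_{k\geq1}$ be dense in $\mathbb D=D(0,1)$, and let $u(w)=\sum_k2^{-k}\log(|w-w_k|/2)$. This is an integrable subharmonic function on $\mathbb D$. The set $Z=\{u=-\infty\}$ is therefore a dense $G_\delta$ of measure zero. The domain
\[
H=\{(z,w)\in\C\times\mathbb D\mid\log|z|+u(w)<0\}
\]
is pseudoconvex, and it contains the line $\C\times\{w\}$ if and only if $w\in Z$. A pseudoconvex domain is a Stein manifold, so there is a proper holomorphic embedding $\iota:H\to\C^n$ for some $n$. Moreover, holomorphic functions on $\iota(H)$ extend to $\C^n$; see \cite{Hor} for both facts. Choose $v$ with $v\circ\iota=\partial\iota/\partial z$. For each $w\in Z$, the map $\iota(\cdot,w)$ is an entire solution.

Suppose that these solutions have a majorant $\Phi$. Then $Z$ is the union of the sets
\[
Z_m=\{w\in Z\mid T(r,\iota(\cdot,w))\leq\Phi(r)+m\text{ for all }r\geq1\},\qquad m\in\N.
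\]
For fixed $z\in\C$, the set $\iota(\{z\}\times Z_m)$ is bounded, by \eqref{eq:MT}. Since $\iota$ is proper, $\{z\}\times Z_m$ is relatively compact in $H$. As $z$ is arbitrary, the closure of $Z_m$ in $\mathbb D$ is contained in $Z$, and so it has empty interior. Thus the dense $G_\delta$ set $Z$ is meagre, contrary to Baire's theorem.
\end{proof}

\section{Germs with countably many singularities}\label{sec:S}

We now construct families that satisfy the hypotheses of Theorem~\ref{theo:main}.

\subsection{Admissible sets}

We say that a path $\gamma:[0,1]\to\C$ \emph{avoids} a set $\Sigma$ if $\gamma(s)\notin\Sigma$ for $0<s\leq1$. The following property is taken from \cite[Chapter~5]{Kho}.

\begin{defi}
A holomorphic germ at $a$ has property $\propS$ if there is a countable set $\Sigma\subset\C$ such that the germ can be continued holomorphically along every path from $a$ that avoids $\Sigma$. A subset of $\cO$ is \emph{admissible} if it is $\sigma$-compact and all its elements are differentially algebraic and have property $\propS$.
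\end{defi}

\begin{lem}\label{lem:SnoNB}
A germ with property $\propS$ has no natural boundary. Consequently, $\Mer(\cA)$ is majorized for every admissible set $\cA$.
\end{lem}

\begin{proof}
Suppose that a germ at $a$ has property $\propS$ and that $\Omega$ is as in Definition~\ref{defi:NB}. The set $\C\setminus\Omega$ is non-empty and its components are unbounded, so it is uncountable. Choose $b\notin\Omega\cup\Sigma$. The circular arcs from $a$ to $b$ are disjoint apart from their end points, so one of them avoids $\Sigma$. The germ can be continued along this arc, which leaves $\Omega$. This is a contradiction. The second assertion follows from Theorem~\ref{theo:main}.
\end{proof}

\subsection{Algebraic singularities}

Suppose that a germ can be continued holomorphically along a path up to, but not necessarily including, the end point $b$. We say that it is \emph{at worst algebraic} there if, along the last part of the path, it is given by a convergent Puiseux series in $z-b$ with finitely many negative exponents. If this series is not a power series, we call $b$ an \emph{algebraic singular point} of the germ.

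We use the Poincar\'e--Volterra theorem in the following form: the Riemann surface of a germ, or of a finite tuple of germs, has a countable basis. In particular, a germ has only countably many continuations at each point.

\begin{lem}\label{lem:algsing}
A germ has only countably many algebraic singular points.
\end{lem}

\begin{proof}
Let $b$ be such a point, with a Puiseux series that converges for $0<|z-b|<\varepsilon$. Choose $c\in\Q(\mathrm i)$ with $0<|c-b|<\varepsilon/2$. A branch of the series at $c$ is a continuation of the germ, and $b$ is the only singular point on the circle of convergence of its Taylor series. So $b$ is determined by one of the countably many continuations at points of $\Q(\mathrm i)$.
\end{proof}

\begin{theo}[Painlev\'e \cite{Pai}; see {\cite[Chapter~XIII]{Inc}}]\label{theo:painleve}
Let $F$ be a non-zero polynomial in two variables whose coefficients are holomorphic on a disc $U$. There is a countable set $Z\subset U$ with the following property. If a solution of $F(y,y')=0$ can be continued holomorphically along a path in $U$ up to an end point $b\in U\setminus Z$, then it is at worst algebraic at $b$.
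\end{theo}

This is usually stated for irreducible $F$, to which one reduces by factoring. For a factor that does not involve $y'$, it is Puiseux's theorem.

\subsection{Stability of admissible sets}

\begin{defi}\label{defi:operations}
Let $\cA\subset\cO$. We denote by $\cA^+$ the set of holomorphic germs $y$, at any point $a$, that are obtained in one of the following ways from finitely many germs $u$, $u_i$, $u_{ij}$ of $\cA$ at the same point $a$.
\begin{trivlist}
\item \textbf{R}: Ring operations and derivation. The germ $y$ is a polynomial over $\C$ in $z$, the $u_i$ and their derivatives.
\item \textbf{L}: Linear equations. We have $u_my^{(m-1)}+\dots+u_1y=u_0$, with $m\geq1$ and $u_m\neq0$.
\item \textbf{F}: First-order equations. We have $\sum_{i,j}u_{ij}\,y^i(y')^j=0$, where the $u_{ij}$ are not all zero.
\item \textbf{C}: Composition. We have $y=w\circ u$, where $w\in\cA$ is a germ at $u(a)$.
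\item \textbf{T}: Theta functions. We have $y=\theta(u_1,\dots,u_g;\tau)$, where $\tau$ is a symmetric $g\times g$ matrix with positive definite imaginary part, and
\[
\theta(x;\tau)=\sum_{\ell\in\Z^g}\exp\bigl(\pi\mathrm i\,\ell^{\top}\tau\ell+2\pi\mathrm i\,\ell^{\top}x\bigr).
\]
\end{trivlist}
We denote by $\widehat{\cA}$ the union of the increasing sequence $\cA,\cA^+,(\cA^+)^+,\dots$
\end{defi}

Note that \textbf{L} includes quotients, primitives and exponentials of primitives, and that \textbf{F} includes algebraic equations. The stability of property $\propS$ under operations of the types \textbf{R}, \textbf{L}, \textbf{C} and \textbf{T} is due to Khovanskii \cite[Chapter~5]{Kho}. We include the short argument.

\begin{prop}\label{prop:stable}
If $\cA$ is admissible, then so is $\widehat{\cA}$.
\end{prop}

\begin{proof}
A countable union of admissible sets is admissible, so it suffices to treat $\cA^+$.

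We first prove $\sigma$-compactness. Fix one of the five operations, together with the number of germs, the degrees and the orders involved. There are countably many such choices. Consider the tuples formed by $y\in\cO$, the germs taken from $\cA$, and the parameters, namely the coefficients of the polynomial in \textbf{R} or the matrix $\tau$ in \textbf{T}. They range over a $\sigma$-compact metrizable space. The defining relation amounts to equalities between base points and between Taylor coefficients, and both sides of each equality are continuous functions of the tuple. The non-vanishing conditions in \textbf{L} and \textbf{F} are open. So the tuples that satisfy the conditions form a locally closed subset, and its projection to the factor $\cO$ is $\sigma$-compact.

Next, a germ is differentially algebraic if and only if its derivatives generate a field of finite transcendence degree over $\C$. This is clearly preserved by \textbf{R}, \textbf{L} and \textbf{F}, and it is preserved by \textbf{C} because of the chain rule. For \textbf{T}, the partial derivatives of $\log\theta(\cdot\,;\tau)$ of order at least two are abelian functions. Hence the ring generated by $\theta(\cdot\,;\tau)$ and all its partial derivatives has transcendence degree at most $2g+1$. The same bound holds for its image under the substitution $x_i=u_i$, and the chain rule applies again.

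It remains to prove property $\propS$. Let $\Sigma$ be the union of the countable sets associated with the germs $u$, $u_i$ or $u_{ij}$ involved. Let $\pi:\cR\to\C$ be the unramified Riemann surface of the tuple of these germs. They are holomorphic functions on $\cR$, and every path from $a$ that avoids $\Sigma$ lifts to $\cR$. If $Z\subset\cR$ is countable, then $\Sigma\cup\pi(Z)$ is countable, and the lift of a path that avoids this set avoids $Z$.

In cases \textbf{R} and \textbf{T}, the germ $y$ extends holomorphically to $\cR$, and there is nothing more to prove. In case \textbf{L}, take for $Z$ the set of zeros of $u_m$ on $\cR$. Solutions of the linear equation can be continued along every path in $\cR\setminus Z$. In case \textbf{C}, we may assume that $u$ is not constant. Take $Z=u^{-1}(\Sigma_w)$, where $\Sigma_w$ is the countable set associated with $w$. Then $Z$ is countable, and $u$ maps paths that avoid $Z$ to paths that avoid $\Sigma_w$.

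In case \textbf{F}, cover $\cR$ by countably many open sets that $\pi$ maps biholomorphically onto discs. Let $Z$ be the union of the countable sets given by Theorem~\ref{theo:painleve} on these discs. Let $\Sigma'$ be the union of $\Sigma$, of $\pi(Z)$ and of the set of algebraic singular points of $y$. It is countable by Lemma~\ref{lem:algsing}. Let $\gamma$ be a path from $a$ that avoids $\Sigma'$, and suppose that $y$ can be continued along $\gamma|_{[0,s)}$ for some $s\in(0,1]$. By Theorem~\ref{theo:painleve}, it is at worst algebraic at $\gamma(s)$. Since $\gamma(s)$ is not an algebraic singular point, the continuation is holomorphic there. Hence $y$ can be continued along the whole of $\gamma$.
\end{proof}

\section{Application to Liouvillian and related functions}\label{sec:appli}

\subsection{The base families}

Let $\cP$ be the set of holomorphic germs of solutions of the six Painlev\'e equations, with arbitrary parameters, at points other than the fixed singularities. It is $\sigma$-compact, by the argument used in Proposition~\ref{prop:stable}. Each of these germs extends meromorphically to the universal cover of $\C$, of $\C\setminus\{0\}$ or of $\C\setminus\{0,1\}$, depending on the equation \cite{GLS}. The extension has countably many poles, so $\cP$ is admissible.

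The next lemma provides a second source of admissible sets. It requires nothing about the other solutions of the equations involved.

\begin{lem}\label{lem:base}
Let $\cG$ be a majorized set of differentially algebraic meromorphic functions. Then the set of all holomorphic germs of elements of $\cG$ is contained in an admissible set.
\end{lem}

\begin{proof}
Let $\Psi$ be a majorant of $\cG$. For an integer $m\geq1$ and a non-zero polynomial $P\in\Q[y_0,y_1,\dots]$, let $\cA_{m,P}$ be the set of germs in $\cO_m$ of functions $f\in\cG$ such that
\[
P(f,f',\dots)=0\qquad\text{and}\qquad A(r,f)\leq\Psi(er)+m\quad\text{for all }r\geq1.
\]
By Lemma~\ref{lem:rational} and the inequality $A(r,f)\leq T_0(er,f)$, these countably many sets contain all holomorphic germs of elements of $\cG$. The closure of $\cA_{m,P}$ is compact, and its elements satisfy the equation $P=0$. So it suffices to show that every germ $g$ in this closure extends meromorphically to $\C$.

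Let $a$ be the base point of $g$. There are meromorphic functions $f_k$, satisfying the above bound on $A(r,f_k)$, such that $F_k(z)=f_k(z+a)$ tends to $g(z+a)$ uniformly near $0$. Fix $R\geq1$. The numbers $A(R,F_k)\leq A(R+|a|,f_k)$ are bounded. For large $k$, we also have $A(s,F_k)=O(s^2)$ as $s\to0$, uniformly in $k$. Hence $T_0(R,F_k)$ is bounded, and by \eqref{eq:AS} so is $T(R,F_k)$.

By the Poisson--Jensen formula, we can write $F_k=\varphi_k/\psi_k$ on $D(0,R)$, with $\varphi_k$ and $\psi_k$ holomorphic and
\[
|\varphi_k|\leq1,\qquad|\psi_k|\leq1,\qquad|\psi_k(0)|=e^{-T(R,F_k)}.
\]
Indeed, take for $\psi_k$ the Blaschke product of the poles of $F_k$, multiplied by the outer function with boundary modulus $\min(1,1/|F_k|)$. By Montel's theorem, a subsequence of $(\varphi_k,\psi_k)$ tends to a pair $(\varphi,\psi)$ with $\psi(0)\neq0$. Then $\varphi/\psi$ extends $g(z+a)$ to $D(0,R)$. Since $R$ is arbitrary, the lemma follows.
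\end{proof}

\subsection{A common majorant}

For a set $\cG$ of meromorphic functions, let $\cT(\cG)$ be the smallest set of germs that contains $\cP$ and all holomorphic germs of elements of $\cG$, and that is stable under the five operations of Definition~\ref{defi:operations}.

\begin{theo}\label{theo:tower}
Let $\cG$ be a majorized set of differentially algebraic meromorphic functions. Then there is a function $\Phi$ such that every meromorphic function $f$ with a germ in $\cT(\cG)$ satisfies $T(r,f)\leq\Phi(r)$ for all sufficiently large $r$.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:base}, there is an admissible set $\cA$ that contains $\cP$ and all holomorphic germs of elements of $\cG$. Then $\cT(\cG)\subset\widehat{\cA}$. The set $\widehat{\cA}$ is admissible by Proposition~\ref{prop:stable}, so $\Mer(\widehat{\cA})$ is majorized by Lemma~\ref{lem:SnoNB}.
\end{proof}

\begin{coro}\label{coro:liouville}
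There is a function $\Phi$ with the following property. Let
\[
\C(z)=K_0\subset K_1\subset\dots\subset K_m
\]
be differential fields of meromorphic functions on a disc. Suppose that each $K_{i+1}$ is generated over $K_i$, as a differential field, by an element of one of the following kinds:
\begin{itemize}
\item a solution of a linear differential equation over $K_i$;
\item a solution of an algebraic differential equation of order at most one over $K_i$;
\item an abelian function or a Painlev\'e transcendent, evaluated at elements of $K_i$.
\end{itemize}
If $f\in K_m$ extends meromorphically to $\C$, then $T(r,f)\leq\Phi(r)$ for all sufficiently large $r$. In particular, this holds for every Liouvillian function that is meromorphic in $\C$.
\end{coro}

\begin{proof}
By Theorem~\ref{theo:tower}, it suffices to show that the germs of each element of $K_i$ lie in $\cT(\varnothing)$ at all points outside a countable set. This follows by induction on $i$ from Definition~\ref{defi:operations}. Only abelian functions need a comment. After a linear change of variables, an abelian function is a rational function on a principally polarized abelian variety. By the theorem of Lefschetz, products of three translates of $\theta$ embed this variety in a projective space. Hence, near any point where it is holomorphic, the function is a quotient of polynomials in translates of $\theta$, with a denominator that does not vanish at that point.
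\end{proof}

\begin{remark}
By Lemma~\ref{lem:ideal}, one may take for $\cG$ the set of all differentially algebraic meromorphic functions that satisfy \eqref{intro:hayman} for some $n$. So arbitrarily fast growth cannot be obtained by applying our five operations to functions that obey Hayman's conjecture.
\end{remark}

\subsection{Equations with differentially algebraic coefficients}

We end with the question of bounding solutions in terms of the coefficients. The following example illustrates the obstruction found in \cite{Ban76,BL}.

\begin{example}\label{ex:BL}
Let $(m_k)_{k\geq1}$ be positive integers, and let $\varepsilon_k=2^{-k}/m_k$. The product
\[
f(z)=\prod_{k\geq1}\Bigl(1-\frac{\varepsilon_k}{z-2^k}\Bigr)^{m_k}
\]
is meromorphic, and $f'=gf$ with
\[
g(z)=\sum_{k\geq1}\frac{2^{-k}}{(z-2^k)(z-2^k-\varepsilon_k)}.
\]
The function $g$ has $O(\log r)$ poles in $D(0,r)$, and it is bounded on the circles $|z|=3\cdot2^j$. Hence $T(r,g)=O(\log^2r)$, independently of $(m_k)$. On the other hand, $T(2^{k+1},f)\geq m_k\log2$, which can be made as large as we like.
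\end{example}

This cannot happen with differentially algebraic coefficients.

\begin{coro}\label{coro:coeff}
For every non-decreasing function $\Psi:[1,\infty)\to[0,\infty)$, there is a function $\Phi$ with the following property. Consider a non-trivial linear differential equation of any order, or a non-trivial algebraic differential equation of the first order. Suppose that each of its coefficients $u$ is a differentially algebraic meromorphic function with $T(r,u)\leq\Psi(r)$ for all large $r$. Then each of its meromorphic solutions $f$ satisfies $T(r,f)\leq\Phi(r)$ for all large $r$.
\end{coro}

\begin{proof}
Let $\cG$ be the set of all differentially algebraic meromorphic functions $u$ with $T(r,u)\leq\Psi(r)$ for all large $r$. At a point where $f$ and the coefficients are holomorphic, the germ of $f$ belongs to $\cT(\cG)$, by operation \textbf{L} or \textbf{F}. We conclude by Theorem~\ref{theo:tower}.
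\end{proof}

\end{document}
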